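\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Wavelets with rational filters]{Smooth orthonormal wavelets with rational filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an expansive integer matrix $A$ admits compactly supported orthonormal wavelets of arbitrarily high smoothness with rational filter coefficients if and only if $|\det A| \neq 2,4$. In the two exceptional cases a rational filter cannot give even two vanishing moments, whatever its length. For example, rational dyadic $C^1$ wavelets exist on $\R^d$ exactly when $d \geq 3$.

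We also find the largest possible number of vanishing moments over every real number field. It is always $1$, $2$ or $\infty$, and is determined by $|\det A|$ and the primes above $2$.
\end{abstract}
\maketitle

\section{\bf Introduction}
\label{intro}

The Haar wavelet comes from the filter $(\frac12,\frac12)$. It has one vanishing moment and is discontinuous. The next filter in the family of Daubechies \cite{D88} is
\[
\tfrac18 \big( 1+\sqrt3, \ 3+\sqrt3, \ 3-\sqrt3, \ 1-\sqrt3 \big) ,
\]
which gives two vanishing moments, and the one after that involves $(5+2\sqrt{10})^{1/2}$. Such coefficients get rounded in computations, and then orthogonality and the moment conditions hold only approximately. Are the irrational numbers necessary, or can one avoid them by lengthening the filter?

Two earlier results indicate the difficulty. Ephremidze, Gamkrelidze and Lagvilava \cite{EGL13} approximated the Daubechies filters by rational filters that are exactly orthogonal, but their method preserves only the first vanishing moment. Regensburger \cite{R07} showed that a rational orthogonal filter with six coefficients cannot give two vanishing moments. Each further length poses a new Diophantine problem, with more unknowns.

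This paper settles the question for all lengths, all dilation matrices and all real number fields. For dilation by $2$ on the line or in the plane, irrational numbers are unavoidable. For dilation by $3$ on the line, or by $2$ in three dimensions, rational filters achieve any finite smoothness.

\subsection*{Wavelet definitions}
Fix a \emph{dilation matrix} $A$, meaning a $d \times d$ integer matrix whose eigenvalues have modulus greater than $1$. Call $A$ \emph{isotropic} if it is similar to a multiple of an orthogonal matrix. Put
\[
M=|\det A|, \qquad B=A^T, \qquad \T^d=\R^d/2\pi\Z^d, \qquad K=2\pi B^{-1}\Z^d/2\pi\Z^d .
\]
A \emph{filter} is a finitely supported real sequence $(a_k)_{k\in\Z^d}$ with sum $1$. Its \emph{symbol} is $m(\xi)=\sum_k a_k e^{-ik\cdot\xi}$. The filter is \emph{orthogonal} if
\[
\sum_{\nu\in K} |m(\xi+\nu)|^2=1 \qquad \text{for all $\xi$,}
\]
and has \emph{order $N$} if $m(\nu+\xi)=O(|\xi|^N)$ as $\xi\to0$ for each nonzero $\nu\in K$. Every orthogonal filter has order $1$.

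The \emph{scaling function} is the compactly supported $\phi$ with $\widehat\phi(\xi)=\prod_{j\geq1}m(B^{-j}\xi)$. Suppose $\phi$ has orthonormal integer translates, and that $m_0=m,m_1,\dots,m_{M-1}$ are trigonometric polynomials for which the matrix $\big(m_l(\xi+\nu)\big)_{l,\nu}$ is unitary. Define compactly supported functions $\psi_l$ by $\widehat{\psi_l}(B\xi)=m_l(\xi)\widehat\phi(\xi)$. The basic theorem of multiresolution analysis \cite[Chapter 5]{W97} says that
\[
M^{j/2}\psi_l(A^jx-k), \qquad j\in\Z, \quad k\in\Z^d, \quad 1\leq l<M,
\]
is then an orthonormal basis of $L^2(\R^d)$. Given a subring $\Lambda\subset\R$, we call it a \emph{wavelet basis over $\Lambda$} if $m$ has coefficients in $\Lambda$ and each other $m_l$ does so up to a normalizing factor. The wavelets have $N$ vanishing moments (those of degree less than $N$) exactly when the filter has order $N$; see \eqref{moments} below.

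\subsection*{Main results}
Write $H^s$ for the $L^2$ Sobolev space. We say a basis is of class $H^s$ or $C^r$ if all its wavelets are.

\begin{theorem}[Rational wavelets] \label{rational}
Let $A$ be a dilation matrix.

(i) If $M\neq2,4$, then for all positive integers $r$ and $N$ there is a wavelet basis over $\Z[1/M]$ of class $C^r$ with $N$ vanishing moments.

(ii) If $M=2$ or $4$, then no orthogonal filter with rational coefficients has order $2$. The smoothness of a wavelet basis over $\Q$ is bounded in terms of $A$, and when $A$ is isotropic no such basis is of class $H^1$.

(iii) If $M=2$ or $4$, then the conclusion of (i) holds over $\Z[1/2,\sqrt7\,]$.
\end{theorem}

The denominators in part (i) cannot be dispensed with, since an orthogonal filter sums to $1/M$ over each coset of $A\Z^d$. The most familiar dilation is $A=2I$, for which $M=2^d$.

\begin{corollary}[Dyadic dilation] \label{dyadic}
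For $A=2I$, a $C^1$ wavelet basis over $\Q$ exists if and only if $d\geq3$. In those dimensions one obtains any finite smoothness from filters whose coefficients are terminating binary fractions.
\end{corollary}

Next we determine which irrational numbers help. For a number field $F\subset\R$, let $N(A,F)$ be the supremum of the orders of orthogonal filters with coefficients in $F$. Write $F_v$ for the completion at a prime $v$. A constant $\kappa\in(0,1]$ depending on $A$ will be defined in Section~\ref{definitions}. It equals $1$ in the isotropic case.

\begin{theorem}[Wavelets over number fields] \label{fields}
If $M\neq2,4$ then $N(A,F)=\infty$. If $M=4$ then
\[
N(A,F)=
\begin{cases}
\infty & \text{when $[F_v:\Q_2]$ is even for every prime $v$ above $2$,}\\
1 & \text{otherwise.}
\end{cases}
\]
If $M=2$ then
\[
N(A,F)=
\begin{cases}
\infty & \text{when every prime of $F$ above $2$ splits in $F(i)$,}\\
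1 & \text{when some prime of $F$ above $2$ ramifies in $F(i)$,}\\
2 & \text{otherwise.}
\end{cases}
\]
For each positive integer $N\leq N(A,F)$ and each $s<\kappa N$, there is a wavelet basis over $F$ of class $H^s$ with $N$ vanishing moments. There is no wavelet basis over $F$ of class $H^s$ if $s$ is an integer with $\kappa s\geq N(A,F)$.
\end{theorem}

In particular, a field that supports three vanishing moments supports any number of them. For isotropic $A$, the number $N(A,F)$ is also the supremum of the attainable Sobolev exponents.

\begin{corollary}[Quadratic fields] \label{quadratic}
For squarefree $D>1$, the value of $N(A,\Q(\sqrt D))$ is as follows.
\[
\begin{array}{c|cccc}
D \bmod 8 & 1 & 2,5,6 & 3 & 7\\ \hline
M=2 & 1 & 1 & 2 & \infty\\
M=4 & 1 & \infty & \infty & \infty
\end{array}
\]
\end{corollary}

Thus the four-term Daubechies filter already has as many vanishing moments as its field allows.

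The negative results come from a $2$-adic estimate (Section~\ref{obstruction}). The positive results take three steps. We solve the moment conditions exactly, with no regard to smoothness (Section~\ref{seeds}). Then we show that the solution can be moved close to a prescribed smooth symbol, while keeping its coefficient ring and its moment conditions (Section~\ref{approximation}). Lastly we choose that symbol so that all its small perturbations give smooth orthonormal wavelets (Section~\ref{perturbation}).

The construction gives no useful bound on the length of the filter. It remains open whether the length can grow linearly with the order, as it does for real filters on the line.

\subsection*{Relevant literature}
Real filters of arbitrary order on the line are due to Daubechies \cite{D88} for $M=2$; for larger $M$ see Heller \cite{H95} and Bi, Dai and Sun \cite{BDS99}. Rational coefficients have been obtained by giving up orthonormality, as in the biorthogonal spline wavelets of Cohen, Daubechies and Feauveau \cite{CDF92} and the tight frames of Mo and Li \cite{ML11}. For orthonormal bases, the closest works known to us are \cite{EGL13,R07}, described above. The special case $A=2$, $F=\Q$ of our obstruction is elementary and may have been noticed before, although we know no reference covering all lengths.

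Several of our tools have earlier sources. Factorization into degree-one blocks is standard in filter bank theory \cite{V93}, and moment conditions were imposed on such products over $\R$ in \cite{COA05,SZ96}. Raising the order of a product of exponentials by composing it with rescaled copies of itself is the idea of Suzuki \cite{S90} and Yoshida \cite{Y90}; we need a version with integer steps. The Lie algebra argument in Section~\ref{approximation} adapts the proof that polynomial loops are dense \cite[\S3.5]{PS86}. Lawton \cite{L04} combined that density with Hermite interpolation in order to approximate filters in one variable, with no arithmetic restriction on the coefficients. Smooth non-polynomial symbols for arbitrary dilations were constructed by Bownik \cite{B01}. Comparison in the frequency domain with a band-limited perfect reconstruction system is used for frames by Bui and Laugesen \cite{BL13}. For the transfer operator approach to regularity, see \cite{CGV99}.

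\section{\bf Definitions}
\label{definitions}

Vectors in $\C^M$ are indexed by $0,\dots,M-1$. The standard basis vectors are $e_j$, the matrix units are $E_{jk}$, and $\one=(1,\dots,1)^T$. The dot product is bilinear, and a \emph{projection} always means a real orthogonal projection of rank one.

\subsection*{Geometry of the dilation}
Fix a Euclidean norm on frequency space $\R^d$ for which $\lVert B^{-1}\rVert<1$. (For example, sum the squares of the usual norms of $B^{-j}\xi$ over $j\geq0$.) Let
\[
\lambda=\lVert B^{-1}\rVert^{-1}, \qquad \kappa=\frac{\log\lambda}{\log\lVert B\rVert}, \qquad \rho(\xi)=\operatorname{dist}(\xi,2\pi\Z^d).
\]
When $A$ is isotropic we choose the norm so that $B$ is a similarity, giving $\kappa=1$.

\subsection*{Polyphase vectors}
Choose representatives $\gamma_0=0,\gamma_1,\dots,\gamma_{M-1}$ of $\Z^d/A\Z^d$, and let $\alpha_j=A^{-1}\gamma_j$. Notice $M\alpha_j\in\Z^d$. The \emph{polyphase vector} $u$ of a filter has components
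\[
u_j(\omega)=M\sum_k a_{Ak+\gamma_j}e^{-ik\cdot\omega}.
\]
Equivalently,
\begin{equation} \label{polyphase}
m(\xi)=\frac1M\sum_j e^{-i\gamma_j\cdot\xi}u_j(B\xi), \qquad
u_j(B\xi)=\sum_{\nu\in K}e^{i\gamma_j\cdot(\xi+\nu)}m(\xi+\nu).
\end{equation}
We use this correspondence for all smooth periodic $m$. With $\omega=B\xi$, it says that $(m(\xi+\nu))_\nu$ is the finite Fourier transform of $(e^{-i\alpha_j\cdot\omega}u_j(\omega))_j$. Hence
\begin{equation} \label{parseval}
\sum_{\nu\in K}|m(\xi+\nu)|^2=\frac1M|u(B\xi)|^2 .
\end{equation}
Orthogonal filters thus correspond to trigonometric polynomials $u$ with real coefficients, $|u|^2=M$ and $u(0)=\one$. The filter has order $N$ if and only if
\begin{equation} \label{sumrules}
u_j(\omega)=e^{i\alpha_j\cdot\omega}u_0(\omega)+O(|\omega|^N) \qquad \text{for every $j$.}
\end{equation}

\subsection*{Elementary loops}
If $P$ is a projection and $k\in\Z^d$, then
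\[
e^{i(k\cdot\omega)P}=I+(e^{ik\cdot\omega}-1)P
\]
is unitary for each $\omega$. An \emph{elementary loop over $\Lambda$} is a finite product of such factors in which each $P$ has entries in $\Lambda$. These loops form a group.

\subsection*{Two identities used later}
For a wavelet basis, unitarity gives
\begin{equation} \label{moments}
\sum_{l\geq1}|m_l(\xi)|^2=1-|m(\xi)|^2=\sum_{\nu\neq0}|m(\xi+\nu)|^2 ,
\end{equation}
which shows that order $N$ is equivalent to $N$ vanishing moments. Multiplying the first equality by $|\widehat\phi(\xi)|^2$ and telescoping gives
\begin{equation} \label{telescope}
|\widehat\phi(\xi)|^2=\sum_{j\geq1}\sum_{l\geq1}|\widehat{\psi_l}(B^j\xi)|^2 .
\end{equation}
So for $s \geq 0$, if the basis is of class $H^s$ then $\phi\in H^s$. The converse is clear.

\section{\bf The obstruction at the prime $2$}
\label{obstruction}

In this section $F\subset\R$ is a number field and $v$ is a prime above $2$, regarded as a valuation with $v(2)=1$. Recall that a quadratic form is \emph{anisotropic} if it has no nontrivial zero.

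\begin{proposition} \label{upper}
Let $M=2$ or $4$, and assume the form $x\cdot x$ is anisotropic on $F_v^M$. Then no orthogonal filter over $F$ has order $3$. If $M=4$, or if $M=2$ and $v$ ramifies in $F(i)$, then none has order $2$.
\end{proposition}

The first lemma is the classical factorization \cite{V93}. We include the proof to show that it stays inside $F$.

\begin{lemma}[Factorization] \label{factor}
Suppose $u\in F[z,z^{-1}]^M$ satisfies $u(z)\cdot u(1/z)=M$ and $u(1)=\one$. Then
\[
u(z)=z^k\big(I+(z-1)P_1\big)\cdots\big(I+(z-1)P_n\big)\one
\]
for some $k\in\Z$ and some projections $P_1,\dots,P_n$ with entries in $F$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{factor}]
After multiplying by a power of $z$, we have $u=c_0+\dots+c_nz^n$ with $c_0,c_n\neq0$. If $n=0$ then $u=\one$. Otherwise the coefficient of $z^n$ in $u(z)\cdot u(1/z)$ gives $c_n\cdot c_0=0$. Let $P=c_nc_n^T/(c_n\cdot c_n)$. Since $Pc_0=0$ and $Pc_n=c_n$, the vector $(I+(z^{-1}-1)P)u$ is a polynomial of degree less than $n$. It satisfies the same hypotheses, and so induction finishes the proof.
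\end{proof}

Write $h(x)=\frac12v(x\cdot x)$ for $x\in F_v^M$, with $h(0)=\infty$.

\begin{lemma}[Projections have bounded denominators] \label{valuation}
Assume $x\cdot x$ is anisotropic on $F_v^M$. For nonzero $x,y\in F_v^M$ and each projection $P$ with entries in $F$,
\begin{gather}
v(x\cdot y)\geq h(x)+h(y)-1, \label{CS}\\
h(x+y)\geq\min\{h(x),h(y)\}, \qquad h(Px)\geq h(x)-1. \label{ultra}
\end{gather}
If $M=2$ and $v$ ramifies in $F(i)$, then inequality \eqref{CS} is strict.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{valuation}]
Put $a=x\cdot x$, $b=2x\cdot y$ and $c=y\cdot y$. In proving \eqref{CS} we may suppose $b\neq0$, and then the claim is that $\delta=ac/b^2$ has $v(\delta)\geq0$. For $t=bs/a$ we have
\[
(tx+y)\cdot(tx+y)=\frac{b^2}{a}(s^2+s+\delta).
\]
If $v(\delta)>0$, the right side has a root in $F_v$ by Hensel's lemma. Anisotropy forces $y=-tx$, and so $\delta=1/4$, a contradiction. This proves \eqref{CS}.

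Suppose $M=2$ and $v(\delta)=0$. The polynomial $s^2+s+\delta$ has separable reduction, so its splitting field is unramified over $F_v$. Its discriminant is the unit
\[
1-4\delta=-4(x_0y_1-x_1y_0)^2/b^2 ,
\]
and so the splitting field is $F_v(i)$. Hence equality cannot hold in the ramified case.

The first inequality in \eqref{ultra} follows from \eqref{CS}, because $(x+y)\cdot(x+y)=a+b+c$. For the second, if $P$ projects onto $p\in F^M$ then $h(Px)=v(x\cdot p)-h(p)$, and \eqref{CS} applies again.
\end{proof}

\subsection*{Proof of Proposition~\ref{upper}}
The $\alpha_j$ represent the group $A^{-1}\Z^d/\Z^d$, which has even order and so has an element of order $2$. Thus some $\alpha_j$ has a coordinate $\alpha\in\frac12+\Z$, say the $l$th. Restrict the polyphase vector to the $l$th axis, and write $z=e^{i\omega_l}=1+t$.

Apply Lemma~\ref{factor}. The factor $z^k$ does not affect \eqref{sumrules}, and after discarding it we have
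\[
u=\one+tx+t^2y+\cdots, \qquad x=\sum_pP_p\one, \qquad y=\sum_{p<q}P_pP_q\one .
\]
Let $\mu=h(\one)$, which equals $\frac12$ when $M=2$ and $1$ when $M=4$. By \eqref{ultra} we have $h(x)\geq\mu-1$ and $h(y)\geq\mu-2$, regardless of the number of factors. Since $h(e_0)=0$ and $h(e_j-e_0)=\frac12$, inequality \eqref{CS} yields
\begin{equation} \label{threebounds}
v(x_0)\geq\mu-2, \qquad v(x_j-x_0)\geq\mu-\tfrac32, \qquad v(y_j-y_0)\geq\mu-\tfrac52 .
\end{equation}

Order $N$ implies $u_j=(1+t)^\alpha u_0+O(t^N)$. So order $2$ requires $x_j-x_0=\alpha$, which has valuation $-1$. When $M=4$ this contradicts the middle bound in \eqref{threebounds}. It does so also when $M=2$ and $v$ ramifies, because the bound is then strict.

Order $3$ requires in addition that
\[
(y_j-y_0)-\alpha x_0=\alpha(\alpha-1)/2 .
\]
The right side has valuation $-3$, whereas the left side has valuation at least $-5/2$ by \eqref{threebounds}. The proposition is proved.

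\smallskip
\noindent\emph{Remark.} Over $\Q$ the argument reduces to a parity check. If $p$ is a primitive integer vector with two or four entries, then $(p\cdot\one)(p_j-p_0)/(p\cdot p)$ has odd denominator. A sum of such numbers cannot lie in $\frac12+\Z$.

\section{\bf Exact solution of the moment conditions}
\label{seeds}

To escape the obstruction we need projections with large denominators. A single unit vector will supply them all.

\begin{defn} \rm
A subring $\Lambda\subset\R$ is \emph{ample} if there is a unit vector $p\in\Lambda^M$ such that $1/M\in\Z[4p_0^2]$.
\end{defn}

\begin{proposition} \label{seed}
Let $N\geq1$, and assume one of the following:

(a) $\Lambda$ is ample;

(b) $N=M=2$, and $\Lambda=F$ is a number field in which no prime above $2$ ramifies in $F(i)$;

(c) $N=1$ and $\Lambda$ is a number field.

\noindent Then there exist $\tau\in\R^d$ and an elementary loop $U_0$ over $\Lambda$ such that
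\begin{equation} \label{seedeq}
U_0(\omega)\one=\big(e^{i(\alpha_j+\tau)\cdot\omega}\big)_j+O(|\omega|^N).
\end{equation}
\end{proposition}

We begin by finding ample rings.

\begin{lemma}[Ample rings] \label{ample}
If $M\neq2,4$ then $\Z[1/M]$ is ample. If $M=2$ or $4$ then $\Z[1/2,\sqrt7\,]$ is ample, and so is each number field $F\subset\R$ such that $x\cdot x$ has a nontrivial zero in $F_v^M$ for every $v$ above $2$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{ample}]
Recall that $\Z[a/b]=\Z[1/b]$ for coprime integers $a,b$. When $M=3$, take $p=(1,2,2)/3$. When $M\geq5$, write $M^4-1=n_1^2+\dots+n_4^2$ by Lagrange's theorem and take $p=M^{-2}(1,n_1,\dots,n_4,0,\dots,0)$. In both cases the denominator of $4p_0^2$ is divisible by each prime factor of $M$. When $M=2$ or $4$, the vector $(3,\sqrt7)/4$, padded with zeros, has $4p_0^2=9/4$.

For the last assertion, the hypothesis says that $1+x\cdot x=0$ is solvable in $F_v^{M-1}$ for each $v$ above $2$. By weak approximation, $F$ is dense in the product of these finitely many completions. Choose $x\in F^{M-1}$ close to a solution at each $v$, and let
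\[
p=\frac{(1-x\cdot x,\ 2x)}{1+x\cdot x}.
\]
This is a unit vector with $v(4p_0^2)<0$ for every $v$ above $2$. Lemma~\ref{odd} in the Appendix gives $1/2\in\Z[4p_0^2]$.
\end{proof}

Let $\mathcal R$ be the additive group generated by the projections with entries in $\Lambda$. It contains the diagonal integer matrices, and is invariant under conjugation by signed permutation matrices.

\begin{lemma}[Divisibility] \label{divisible}
Assume $\Lambda$ is ample. Let $D$ be a diagonal matrix of trace zero with entries in $\Z[1/M]$, and let $\Delta$ be a positive integer. Then $D=D_0+\Delta X$ for some diagonal integer matrix $D_0$ and some diagonal $X\in\mathcal R$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{divisible}]
Write the vector in the definition of ampleness as $p=(\cos\theta)e_0+(\sin\theta)q$, with $q$ a unit vector orthogonal to $e_0$. The unit vectors
\[
p^{(n)}=(\cos n\theta)e_0+(\sin n\theta)q, \qquad n \geq 0,
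\]
belong to $\Lambda^M$, because $p^{(n+1)}=2p_0p^{(n)}-p^{(n-1)}$.

Put $c=\cos n\theta$ and $b=2^{M-1}(M-2)!$. Sum the conjugates of the projection onto $p^{(n)}$ over all signed permutations that fix $e_0$. The result is
\[
b\operatorname{diag}\big((M-1)c^2,\,1-c^2,\dots,1-c^2\big)\in\mathcal R .
\]
Subtracting the same matrix with positions $0$ and $j$ interchanged shows that $b(Mc^2-1)J_j\in\mathcal R$, where $J_j=E_{00}-E_{jj}$. Since $J_j\in\mathcal R$ and $2\cos2n\theta=4c^2-2$, we get
\[
bM(2\cos2n\theta)J_j\in\mathcal R .
\]
The numbers $1$ and $2\cos2n\theta$, $n\geq1$, generate additively the ring $\Z[2\cos2\theta]=\Z[4p_0^2]$, which contains $\Z[1/M]$. Therefore $b\,\Z[1/M]\,J_j\subset\mathcal R$.

Now $D$ is a combination of the $J_j$ with coefficients in $\Z[1/M]$, and
\[
\Z[1/M]=\Z+\Delta b\,\Z[1/M].
\]
Indeed, $\Delta b$ is a unit of $\Z[1/M]$ times an integer $n'$ coprime to $M$, and $M$ is invertible modulo $n'$. The lemma follows.
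\end{proof}

\begin{lemma}[Splitting with integer steps] \label{splitting}
Let $\Delta_2=1$ and $\Delta_{N+1}=(2^N-2)\Delta_N$. For each $X\in\mathcal R$ and $N\geq2$, there is an elementary loop $W$ over $\Lambda$, in one variable, with
\[
W(t)=e^{it\Delta_NX}+O(t^N).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{splitting}]
If $X=\sum_k n_kP_k$ with $n_k\in\Z$, then $\prod_k e^{in_ktP_k}$ works for $N=2$. Suppose $W$ works for $N$, and write
\[
W(t)=e^{itY}+t^NE+O(t^{N+1}), \qquad Y=\Delta_NX .
\]
Then
\begin{align*}
W(t)^{2^N}&=e^{i2^NtY}+2^Nt^NE+O(t^{N+1}),\\
W(2t)^{-1}&=e^{-2itY}-2^Nt^NE+O(t^{N+1}).
\end{align*}
The product of these two elementary loops is $e^{it(2^N-2)Y}+O(t^{N+1})$, and so it works for $N+1$.
\end{proof}

\subsection*{Proof of Proposition~\ref{seed}}
If $N=1$ then take $U_0=I$ and $\tau=0$. So assume $N\geq2$.

(a) Let $\tau=-M^{-1}\sum_j\alpha_j$. For $1\leq l\leq d$, let $D^{(l)}$ be the diagonal matrix whose $j$th entry is the $l$th coordinate of $\alpha_j+\tau$. By Lemma~\ref{divisible} we may write $D^{(l)}=D_0+\Delta_NX$, where $D_0$ and $X$ commute. Take $W$ from Lemma~\ref{splitting}. Then $W_l(t)=e^{itD_0}W(t)$ is an elementary loop equal to $\exp(itD^{(l)})+O(t^N)$. The product $U_0(\omega)=W_1(\omega_1)\cdots W_d(\omega_d)$ satisfies \eqref{seedeq}.

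(b) To each $\zeta=c+is\in F(i)$ with $c^2+s^2=1$, associate the projection
\[
P_\zeta=\frac12\begin{pmatrix}1-c&s\\ s&1+c\end{pmatrix},
\qquad\text{for which}\qquad (P_\zeta\one)_1-(P_\zeta\one)_0=c .
\]
Let $\mathcal T$ be the additive group generated by the traces $\zeta+\bar\zeta=2c$. It contains $2$. It is closed under multiplication, since the product of the traces of $\zeta$ and $\eta$ is the sum of the traces of $\zeta\eta$ and $\zeta\bar\eta$. We claim $1\in\mathcal T$.

Consider $\zeta=(1+ix)/(1-ix)$, with trace $y=2(1-x^2)/(1+x^2)$. For each $v$ above $2$, some $x\in F_v$ gives $v(y)\leq0$, as we now show. If $v$ splits, take $x$ close to but different from a square root of $-1$. If $v$ is inert, take a unit $\beta=b_0+ib_1$ of $F_v(i)$ whose residue is not fixed by conjugation. Then $\zeta=\beta/\bar\beta$ has residue different from $1$. The residue characteristic is $2$, so $\zeta+\zeta^{-1}$ is a unit. Also $\zeta \neq -1$, so $b_0\neq0$ and we may take $x=b_1/b_0$.

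These conditions on $x$ are open, so weak approximation provides one $x\in F$ satisfying them all. By Lemma~\ref{odd}, the set $y\Z[y]\subset\mathcal T$ contains an odd integer. The claim follows.

Thus some $X\in\mathcal R$ has $(X\one)_1-(X\one)_0=1/2$. Take $W(t)=e^{itX}+O(t^2)$ from Lemma~\ref{splitting} and let $U_0(\omega)=W(2\alpha_1\cdot\omega)$, noting that $2\alpha_1\in\Z^d$. Then \eqref{seedeq} holds with $\tau=2(X\one)_0\,\alpha_1$.

\section{\bf Approximation that preserves the moments}
\label{approximation}

The filter with polyphase vector $U_0\one$ is orthogonal and has order $N$, but we know nothing about $U_0$ away from the origin. In this section we correct it there.

Let $\mathcal S$ be the set of smooth maps $w:\T^d\to\C^M$ satisfying
\[
|w|^2=M, \qquad w(-\omega)=\overline{w(\omega)}, \qquad w(0)=\one .
\]
The middle condition says that the Fourier coefficients are real. A \emph{homotopy} is a family $w_s\in\mathcal S$, $0\leq s\leq1$, that is jointly smooth in $s$ and $\omega$. Call $w$ \emph{null-homotopic} if some homotopy joins it to the constant $\one$.

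\begin{proposition} \label{approx}
Assume $\Lambda$ is ample or contains $\Q$, and let $N\geq1$. Suppose $w\in\mathcal S$ is null-homotopic and $w=U_0\one+O(|\omega|^N)$ for some elementary loop $U_0$ over $\Lambda$.

Then for each $\eps>0$ there is a unitary-valued trigonometric polynomial $U$, with coefficients in $\Lambda$, such that
\begin{equation} \label{close}
|U(\omega)\one-w(\omega)|\leq\eps\rho(\omega)^N \qquad\text{for all $\omega$.}
\end{equation}
\end{proposition}

The hypothesis on $\Lambda$ remains in force throughout the section.

\begin{lemma}[Constant rotations] \label{rotations}
$SO(M,\Lambda)$ is dense in $SO(M)$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{rotations}]
There is a unit vector $p\in\Lambda^M$ such that $2p_0$ is not an algebraic integer: use the one from the definition of ampleness, or else $(3,4,0,\dots,0)/5$. Write $p=(\cos\theta)e_0+(\sin\theta)q$ as before. Then $\theta/\pi$ is irrational. The matrix $(I-2pp^T)(I-2E_{00})\in SO(M,\Lambda)$ rotates the plane of $e_0$ and $q$ through $2\theta$. Hence the Lie algebra of the closure of $SO(M,\Lambda)$ contains $qe_0^T-e_0q^T$.

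This Lie algebra is invariant under conjugation by signed permutations. Choose $j$ with $q_j\neq0$. Changing the sign of $e_j$ and subtracting shows that it contains $E_{j0}-E_{0j}$. Permuting the coordinates now gives all of $\mathfrak{so}(M)$.
\end{proof}

For $0\leq n\leq N$, let $\Gamma_n$ be the group of $SU(M)$-valued trigonometric polynomials $V$ with coefficients in $\Lambda$ and $V=I+O(|\omega|^n)$. Its closure $\overline{\Gamma}_n$ in the Banach algebra $C^N(\T^d,\C^{M\times M})$ is again a group. Let $\g_n$ be the real vector space of smooth maps $X:\T^d\to\mathfrak{su}(M)$ that have real Fourier coefficients and satisfy $X=O(|\omega|^n)$.

\begin{lemma}[Exponentials lie in the closure] \label{exponentials}
If $X\in\g_N$ then $e^X\in\overline{\Gamma}_N$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{exponentials}]
Define
\[
L_n=\{X\in\g_0: e^{sX}\in\overline{\Gamma}_n \text{ for all } s\in\R\}.
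\]

Step 1. Suppose $c(s)$ is a differentiable curve in $\overline{\Gamma}_n$ with $c(0)=I$ and $c'(0)=X\in\g_0$. Then $c(s/k)^k\to e^{sX}$ in the Banach algebra as $k\to\infty$, and so $X\in L_n$. Taking $c(s)=e^{sX}e^{sY}$ shows that $L_n$ is a vector space. It is closed in $\g_0$ under the $C^N$ norm.

Conjugation by $SO(M,\Lambda)$ preserves $\Gamma_n$. By Lemma~\ref{rotations}, conjugation by $SO(M)$ preserves $\overline{\Gamma}_n$ and $L_n$. Hence $L_n$ is closed under brackets with constant matrices in $\mathfrak{so}(M)$. The same lemma gives $\mathfrak{so}(M)\subset L_0$.

\smallskip
Step 2. Let $Z=e^{i(k\cdot\omega)E_{aa}}$, where $k\in\Z^d$. Conjugation by $Z$ preserves $\Gamma_n$, and hence $L_n$. Further, if $V\in\Gamma_n$ then
\[
ZV-VZ=[Z-I,V-I]=O(|\omega|^{n+1}),
\]
so that $ZVZ^{-1}V^{-1}\in\Gamma_{n+1}$. By continuity this commutator map sends $\overline{\Gamma}_n$ into $\overline{\Gamma}_{n+1}$, for $n<N$. Applying it to $V=e^{sX}$ and using Step 1, we find
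\begin{equation} \label{raise}
X\in L_n \quad\Longrightarrow\quad ZXZ^{-1}-X\in L_{n+1}.
\end{equation}

Step 3. For $a\neq b$ and a trigonometric polynomial $f$ with real coefficients, write $Y(f)=fE_{ab}-\bar fE_{ba}$. Then $Y(1)\in L_0$ and $ZY(f)Z^{-1}=Y(e^{ik\cdot\omega}f)$. Put $z_l=e^{i\omega_l}$. Using \eqref{raise} $N$ times shows that $Y(f)\in L_N$ whenever
\[
f=z^k(z-1)^\beta, \qquad k\in\Z^d, \quad |\beta|=N,
\]
in multi-index notation. By Taylor expansion at $z=(1,\dots,1)$, these functions span all real Laurent polynomials that are $O(|\omega|^N)$. For every such $f$, then, $L_N$ contains $Y(f)$ and also
\[
[Y(f),Y(1)]=(\bar f-f)(E_{aa}-E_{bb}).
\]
These matrices span the trigonometric polynomials in $\g_N$, since the diagonal entries of such a polynomial are purely imaginary and sum to zero.

\smallskip
Step 4. It remains to see that polynomials are dense in $\g_N$. The Fourier partial sums of $X\in\g_N$ over centered cubes converge to $X$ in $C^N$. From each partial sum, subtract its Taylor polynomial of degree $N-1$ in the variables $z_l-1$. The coefficients of this Taylor polynomial are real and tend to zero. Then project pointwise onto $\mathfrak{su}(M)$ by taking the traceless skew-Hermitian part. The resulting polynomials lie in $\g_N$ and converge to $X$. Hence $\g_N\subset L_N$.
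\end{proof}

\subsection*{Proof of Proposition~\ref{approx}}
Subscripts on $w$ refer in this proof to the homotopy parameter.

Step 1. The map $U_0\one$ is null-homotopic, since we can move each projection in $U_0$ smoothly to a projection that annihilates $\one$. After concatenating and reparametrizing, we obtain a homotopy $w_s$ from $w_0=U_0\one$ to $w_1=w$.

Choose a smooth even function $\chi:\T^d\to[0,1]$ that equals $1$ near the origin, with support so small that $|w_s-\one|<1$ there for all $s$. The vector
\[
(1-\chi)w_s+\chi\big((1-s)w_0+sw_1\big)
\]
never vanishes. Rescaling it to have length $\sqrt M$ gives a homotopy with the same endpoints, which we again call $w_s$. Because $w_1-w_0=O(|\omega|^N)$, the new homotopy satisfies $\partial_sw_s=O(|\omega|^N)$ uniformly in $s$.

\smallskip
Step 2. Write $q=w_s/\sqrt M$, $\dot q=\partial_sq$ and $\beta=q^*\dot q$. Note $\beta$ is purely imaginary. The matrix
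\[
X_s=\dot qq^*-q\dot q^*-\beta qq^*-\frac{\beta}{M-1}(I-qq^*)
\]
is skew-Hermitian and traceless, and $X_sq=\dot q$. By Step 1 it belongs to $\g_N$. Solve $\partial_sS_s=X_sS_s$ with $S_0=I$. The solution is smooth and $SU(M)$-valued, has real Fourier coefficients, and satisfies
\[
S_s=I+O(|\omega|^N), \qquad S_sw_0=w_s .
\]
If $|s'-s|$ is small then $S_{s'}S_s^{-1}$ is uniformly close to $I$, and so its principal logarithm belongs to $\g_N$. Subdividing $[0,1]$ and invoking Lemma~\ref{exponentials}, we conclude that $S_1\in\overline{\Gamma}_N$.

\smallskip
Step 3. Choose $V\in\Gamma_N$ close to $S_1$ in $C^N$, and let $U=VU_0$. Then $U\one-w=(V-S_1)w_0$. The derivatives of $V-S_1$ of order less than $N$ vanish on $2\pi\Z^d$, and so Taylor's theorem gives \eqref{close}.

\section{\bf Perturbation of a model symbol}
\label{perturbation}

Now we select the map $w$ to be approximated.

\begin{proposition} \label{stable}
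Let $N\geq1$, $\tau\in\R^d$ and $0\leq s<\kappa N$. There exist $\eps>0$ and a null-homotopic $w\in\mathcal S$, equal to $(e^{i(\alpha_j+\tau)\cdot\omega})_j$ near the origin, with the following property.

If the polyphase vector $u$ of an orthogonal filter satisfies $|u-w|\leq\eps\rho^N$, then the filter has order $N$, and its scaling function belongs to $H^s$ and has orthonormal translates.
\end{proposition}

The symbol of $w$ will be supported where the dilation moves points away from the lattice.

\begin{lemma}[The model symbol] \label{model}
Let $1<\lambda_*<\lambda$ and $\tau\in\R^d$. There is a null-homotopic $w\in\mathcal S$, equal to $(e^{i(\alpha_j+\tau)\cdot\omega})_j$ near the origin, whose symbol $m_*$ is supported in
\[
\Omega=\{\xi\in\T^d:\rho(B\xi)\geq\lambda_*\rho(\xi)\}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{model}]
The compact set $\Omega_0=\{\xi:\rho(B\xi)\geq\lambda\rho(\xi)\}$ lies in the interior of $\Omega$. This is clear at nonzero points, and near the origin one has $\rho(B\xi)=|B\xi|\geq\lambda|\xi|$. Further, $\Omega_0$ meets every coset of $K$: each point of $\T^d$ has a representative $\eta$ with $|\eta|=\rho(\eta)$, and then $B^{-1}\eta\in\Omega_0$.

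Choose a smooth even $f\geq0$ that is supported in $\Omega$ and positive on $\Omega_0$, and define
\[
\widetilde m(\xi)=f(\xi)\Big(\sum_{\nu\in K}f(\xi+\nu)^2\Big)^{\!-1/2}.
\]
The nonzero points of $K$ lie outside the closed set $\Omega$. Hence $\widetilde m$ vanishes near them and equals $1$ near the origin. By \eqref{polyphase} and \eqref{parseval}, its polyphase vector $\widetilde w$ belongs to $\mathcal S$ and equals $(e^{i\alpha_j\cdot\omega})_j$ near the origin. The zeroth component of $\widetilde w$ is $\sum_\nu\widetilde m(\xi+\nu)>0$. So the segment from $\widetilde w$ to $\one$ avoids zero, and rescaling it shows that $\widetilde w$ is null-homotopic.

Finally, take a smooth odd function $\sigma:\T^d\to\R$ equal to $\tau\cdot\omega$ near the origin, and let $w=e^{i\sigma}\widetilde w$. This map is homotopic to $\widetilde w$, and its symbol is $e^{i\sigma(B\xi)}\widetilde m(\xi)$.
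\end{proof}

For an orthogonal filter, define the \emph{transfer operator} on periodic functions by
\[
(Tg)(B\xi)=\sum_{\nu\in K}|m(\xi+\nu)|^2g(\xi+\nu).
\]
It preserves positivity, and $T1=1$.

\begin{lemma}[Contraction implies regularity] \label{contraction}
Suppose $T(\rho^{2N})\leq\theta^2\rho^{2N}$, where $\theta>0$, $s\geq0$ and $\theta\lVert B\rVert^s<1$. Then $\phi\in H^s$, and its integer translates are orthonormal.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{contraction}]
Let $\mathcal C$ be a measurable fundamental domain for $2\pi\Z^d$ on which $\rho(\xi)=|\xi|$. It is bounded and contains a ball of some radius $r_0$ about the origin. Put
\[
\Pi_n(\xi)=\prod_{j=1}^nm(B^{-j}\xi), \qquad \Phi_n=1_{B^n\mathcal C}\,\Pi_n .
\]
As $k$ runs over $2\pi\Z^d$, those points $B^{-n}(\xi+k)$ that lie in $\mathcal C$ list the preimages of $\xi$ under $B^n:\T^d\to\T^d$, once each. Therefore
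\begin{equation} \label{iterate}
\sum_{k\in2\pi\Z^d}|\Phi_n(\xi+k)|^2g\big(B^{-n}(\xi+k)\big)=(T^ng)(\xi).
\end{equation}
Taking $g=\rho^{2N}$ and integrating over $\mathcal C$ gives
\[
\int_{B^n\mathcal C}|\Pi_n(\xi)|^2\,|B^{-n}\xi|^{2N}\,d\xi\leq C\theta^{2n},
\]
where $C$ denotes constants independent of $n$.

Partition $\R^d$ into sets $\mathcal C_0,\mathcal C_1,\dots$ according to the least $n\geq0$ for which $B^{-n}\xi\in\mathcal C$. On $\mathcal C_n$ we have $|\xi|\leq C\lVert B\rVert^n$. If $n\geq1$ then also $|B^{-n}\xi|\geq r_0/\lVert B\rVert$, because $B^{1-n}\xi\notin\mathcal C$. Hence $G=\sum_n1_{\mathcal C_n}|\Pi_n|$ satisfies
\[
\int_{\R^d}(1+|\xi|)^{2s}G(\xi)^2\,d\xi\leq C\sum_{n=0}^\infty\big(\theta\lVert B\rVert^s\big)^{2n}<\infty .
\]

Since $|m|\leq1$, we have $|\Phi_n|\leq G$ for every $n$. Also $\Phi_n\to\widehat\phi$ pointwise. Thus $\phi\in H^s$, and $\Phi_n\to\widehat\phi$ in $L^2$ by dominated convergence. Taking $g=1$ in \eqref{iterate} and passing to the limit gives $\sum_k|\widehat\phi(\xi+k)|^2=1$ a.e., which is the desired orthonormality.
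\end{proof}

\subsection*{Proof of Proposition~\ref{stable}}
The condition $s<\kappa N$ says $\lambda^{-N}\lVert B\rVert^s<1$. So we may choose $\lambda_*\in(1,\lambda)$ and $\eps>0$ such that
\[
\theta=\lambda_*^{-N}+\eps(\max\rho)^N
\]
satisfies $\theta\lVert B\rVert^s<1$. Take $w$ from Lemma~\ref{model}, and suppose $|u-w|\leq\eps\rho^N$. Then \eqref{sumrules} holds, so the filter has order $N$.

Decompose $m=m_*+(m-m_*)$. The support condition on $m_*$ and formula \eqref{parseval} give
\begin{align*}
\Big(\sum_\nu|m_*(\xi+\nu)|^2\rho(\xi+\nu)^{2N}\Big)^{\!1/2}&\leq\lambda_*^{-N}\rho(B\xi)^N,\\
\Big(\sum_\nu|(m-m_*)(\xi+\nu)|^2\rho(\xi+\nu)^{2N}\Big)^{\!1/2}&\leq\eps(\max\rho)^N\rho(B\xi)^N .
\end{align*}
By the triangle inequality, $T(\rho^{2N})\leq\theta^2\rho^{2N}$. Now apply Lemma~\ref{contraction}.

\section{\bf Proof of Theorems~\ref{rational} and \ref{fields}: existence and nonexistence}
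\label{mainproofs}

\begin{proposition}[Existence] \label{existence}
Assume $\Lambda$ and $N$ satisfy (a), (b) or (c) of Proposition~\ref{seed}, and let $s<\kappa N$. Then there is a wavelet basis over $\Lambda$ of class $H^s$ with $N$ vanishing moments.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{existence}]
We may suppose $s\geq0$. Take $U_0$ and $\tau$ from Proposition~\ref{seed}, then $w$ and $\eps$ from Proposition~\ref{stable}, and then $U$ from Proposition~\ref{approx}. Since $1/M\in\Lambda$, the vector $U\one$ is the polyphase vector of an orthogonal filter with coefficients in $\Lambda$. By Proposition~\ref{stable} this filter has order $N$, and its scaling function belongs to $H^s$ and has orthonormal translates.

The integer vectors $f_l=e_0+\dots+e_{l-1}-le_l$, $1\leq l<M$, are orthogonal to one another and to $\one$. Let $m_l$ be the symbol with polyphase vector $\sqrt M\,Uf_l/|f_l|$. Polarizing \eqref{parseval} shows that $(m_l(\xi+\nu))_{l,\nu}$ is unitary, and so we have the required basis.
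\end{proof}

\subsection*{Proof of Theorem~\ref{fields}}
We use two standard facts about a prime $v$ above $2$. The sum of two squares has a nontrivial zero over $F_v$ exactly when $-1$ is a square there, that is, when $v$ splits in $F(i)$. The sum of four squares has a nontrivial zero exactly when $[F_v:\Q_2]$ is even. Indeed, it is the norm form of Hamilton's quaternion algebra, which has invariant $\frac12\in\Q/\Z$ over $\Q_2$, and a field extension multiplies the invariant by its degree \cite[Chapter XIII, \S3]{S79}.

In each case where the theorem asserts $N(A,F)=\infty$, the field is ample by Lemma~\ref{ample}. In the other cases Proposition~\ref{upper} gives the asserted upper bound. Proposition~\ref{existence} supplies the matching lower bounds and the bases of class $H^s$.

Lastly, suppose a basis over $F$ is of class $H^s$, with $s$ an integer and $\kappa s\geq N(A,F)$. Then $\phi\in H^s$ by \eqref{telescope}. Lemma~\ref{smooth} in the Appendix shows that the filter has order $N(A,F)+1$, which is impossible.

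\subsection*{Proof of Theorem~\ref{rational} and Corollary~\ref{dyadic}}
For parts (i) and (iii), increase $N$ until $\kappa N>r+d/2$. Then use Lemma~\ref{ample}, Proposition~\ref{existence} and Sobolev imbedding. Part (ii) is the case $F=\Q$ of Theorem~\ref{fields}, since the local degree is $1$ and the prime $2$ ramifies in $\Q(i)$. The corollary follows because compactly supported $C^1$ functions belong to $H^1$.

\subsection*{Proof of Corollary~\ref{quadratic}}
The completions above $2$ are $F_v=\Q_2(\sqrt D)$. The local degree is odd only when $D\equiv1\pmod8$, which gives the row $M=4$.

Now let $M=2$. If $D\equiv7\pmod8$ then $F_v=\Q_2(i)$, and $v$ splits. If $D\equiv3\pmod8$ then $F_v=\Q_2(\sqrt3)$ is ramified over $\Q_2$, and $F_v(i)=F_v(\sqrt{-3})$ is its unramified quadratic extension. If $D\equiv1\pmod4$ then $F_v$ is unramified over $\Q_2$, so adjoining $i$ ramifies. If $D$ is even then all three quadratic subfields of $\Q_2(\sqrt D,i)$ are ramified, so that field is totally ramified and again $v$ ramifies in $F(i)$.

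\section{\bf Example: a rational triadic wavelet with two vanishing moments}
\label{example}

At low order the moment conditions can have short solutions. Take $d=1$ and $A=3$, and list the coset representatives in the order $-1,0,1$. Let $P_1$ and $P_2$ project onto $(1,4,2)$ and $(2,4,1)$. Then
\[
P_1\one-P_2\one=\big(-\tfrac13,0,\tfrac13\big),
\]
which is the list of the $\alpha_j$. Hence
\[
e^{i\omega P_1}e^{-i\omega P_2}\one=\frac1{63}\Big((1,4,2)e^{i\omega}+(40,55,80)+(22,4,-19)e^{-i\omega}\Big)
\]
satisfies \eqref{seedeq} with $N=2$ and $\tau=0$. The corresponding orthogonal filter is
\[
(a_{-4},\dots,a_4)=\frac1{189}(1,\,4,\,2,\,40,\,55,\,80,\,22,\,4,\,-19).
\]
One can check its order directly: on each residue class modulo $3$ we have $\sum a_k=1/3$ and $\sum ka_k=0$.

No correction is needed for orthonormality. For $|\xi|\leq\pi/3$ we have
\[
189\,|m(\xi)|\geq55+120\cos\xi-52>0 ,
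\]
so $\widehat\phi$ is bounded away from zero on $[-\pi,\pi]$. This is Cohen's criterion. In the notation of Lemma~\ref{contraction} it gives $|\Phi_n|\leq C|\widehat\phi|$, while $\widehat\phi\in L^2$ by Fatou's lemma, and so dominated convergence applies as before. Thus the filter generates a wavelet basis over $\Q$ with two vanishing moments. By Theorem~\ref{rational}, no filter of any length does so for $A=2$ or $A=4$.

\appendix

\section{\bf Odd integers in subrings}

The following fact converted local information into global information in Section~\ref{seeds}.

\begin{lemma} \label{odd}
Let $y$ belong to a number field $F$. If $v(y)\leq0$ for every prime $v$ above $2$, then $y\Z[y]$ contains an odd integer. If $v(y)<0$ for every such $v$, then $1/2\in\Z[y]$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{odd}]
Let $t^n+c_1t^{n-1}+\dots+c_n$ be the characteristic polynomial of $1/y$ over $\Q$, so that
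\[
1=-c_1y-\dots-c_ny^n .
\]
Under the first hypothesis, its roots in an algebraic closure of $\Q_2$ have nonnegative valuation. Hence the $c_k$ have odd denominators, and clearing them proves the first claim. Under the second hypothesis the $c_k$ also have even numerators. Then $2\Z[y]$ contains an odd integer, and so contains $1$.
\end{proof}

\section{\bf Smoothness forces vanishing moments}

The next lemma is well known for isotropic dilations; see Jia \cite{J98}. We give a short proof that covers every $A$.

\begin{lemma} \label{smooth}
Suppose the scaling function of an orthogonal filter has orthonormal translates and belongs to $H^s$, where $s$ is a positive integer with $\kappa s\geq N-1$. Then the filter has order $N$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{smooth}]
Compact support and the Riemann--Lebesgue lemma give $\widehat\phi(\xi)=o(|\xi|^{-s})$ at infinity. Choose $\delta>0$ so that $|\widehat\phi(\eta)|\geq1/2$ when $|\eta|\leq\delta$. Fix a nonzero $k\in2\pi\Z^d$. For small $\xi\neq0$, let $n$ be the largest integer with $\lVert B\rVert^n|\xi|\leq\delta$. Writing $c=m(\xi)m(B\xi)\cdots m(B^{n-1}\xi)$, we have
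\[
\widehat\phi(B^n\xi)=c\,\widehat\phi(\xi), \qquad \widehat\phi(B^nk+B^n\xi)=c\,\widehat\phi(k+\xi).
\]
The first equation shows $|c|\geq1/2$, because $|\widehat\phi|\leq1$. Since $|B^nk|\geq\lambda^n|k|$, the second gives
\[
\widehat\phi(k+\xi)=o(\lambda^{-ns})=o(|\xi|^{\kappa s}) \qquad \text{as $\xi \to 0$.}
\]
The function $\widehat\phi$ is smooth and $\kappa s\geq N-1$, so $\widehat\phi(k+\xi)=O(|\xi|^N)$.

The identity $\sum_k|\widehat\phi(\xi+k)|^2=1$ holds at every point, since $\phi$ has compact support. Hence each nonzero element of $K$ has a representative $\nu$ with $\widehat\phi(\nu)\neq0$. Then $B\nu$ is a nonzero point of $2\pi\Z^d$, and
\[
m(\nu+\xi)=\widehat\phi(B\nu+B\xi)\big/\widehat\phi(\nu+\xi)=O(|\xi|^N). \qedhere
\]
\end{proof}

\end{document}
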